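\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weak}{\mathrm{weak}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Gradient distribution for two-phase elliptic equations]{The lower critical exponent and the gradient distribution of solutions to two-phase elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

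\begin{document}

\begin{abstract}
We study distributional solutions to $\Div(\sigma\nabla u)=0$ when $\sigma$ takes two values $\sigma_1,\sigma_2$. In the plane, Fanzon and Palombaro showed that the lower critical exponent $q$ of the pair is approached by a sequence of microgeometries. We prove that it is attained by a single one, for every planar pair and for every symmetric pair in any dimension. The solution is H\"older continuous, and $|\{|\nabla u|>t\}|$ is comparable to $t^{-q}$ on every ball. This cannot be improved, since decay $o(t^{-q})$ forces $u\in W^{1,2}_\loc$. More generally, we determine which distribution functions occur for solutions with zero Cauchy data. They are described by one explicit inequality, exactly for generic pairs and up to an arbitrarily small uniform error for all pairs. Necessity comes from the quasiconvexity of the Burkholder--\v Sver\'ak integrand, and sufficiency from convex integration with a prescribed distribution.
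\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded open set. We consider distributional solutions $u\in W^{1,1}_\loc(\Om)$ to
\begin{equation}\label{pde}
\Div(\sigma(x)\nabla u(x))=0\quad\text{in }\Om,
\end{equation}
where $\sigma$ takes two values $\sigma_1\ne\sigma_2$ with positive definite symmetric part. If $n\ge3$ we assume that $\sigma_1,\sigma_2$ are symmetric. A linear change of variables, recalled in Section \ref{sec:red}, brings the pair to the form
\begin{equation}\label{normal}
\sigma_1=\diag(K^{-1},S_1^{-1}),\qquad \sigma_2=\diag(K,S_2),
\end{equation}
where $K>1$ and $S_1,S_2$ are symmetric matrices of order $n-1$ with eigenvalues in $[1/K,K]$. Throughout the paper
\[
q:=\frac{2K}{K+1}.
\]
In the plane, every solution in $W^{1,q}_\loc$ belongs to $W^{1,2}_\loc$, by the work of Astala \cite{a}, Astala, Iwaniec and Saksman \cite{ais}, and Petermichl and Volberg \cite{pv}. The value of $K$ for a general pair was computed by Nesi, Palombaro and Ponsiglione \cite{npp}. Fanzon and Palombaro then showed that $q$ cannot be lowered.

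\begin{theorem}[{\cite[Theorem 1.2]{fp}}]\label{thm:fp}
Let $n=2$ and assume \eqref{normal}. There are exponents $p_j\to q$, coefficients with values in $\{\sigma_1,\sigma_2\}$, and corresponding solutions $u_j$ with $u_j=x_1$ on $\partial\Om$, such that $\nabla u_j\in L^{p_j}_\weak\setminus L^q$.
\end{theorem}

A solution with gradient in $L^q_\weak\setminus L^q$ was known for isotropic phases and for $S_1S_2=1$, by Astala, Faraco and Sz\'ekelyhidi \cite{afs}; see also \cite[Section 4]{fp} and \cite{kmsx}. Our first result reaches this endpoint for every pair, and shows that nothing lies beyond it.

\begin{theorem}\label{thm:end}
Let $\sigma_1\neq\sigma_2$ be elliptic, and symmetric if $n\ge3$.
\begin{itemize}
\item[i)] For every affine function $\ell$ there exist $\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$ and a solution $u\in\ell+W^{1,1}_0(\Om)$ to \eqref{pde} such that $u\in C^\alpha(\overline\Om)$ for all $\alpha<1$, $\nabla u\in L^q_\weak(\Om)$, and
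\[
\liminf_{t\to\infty}\,t^q\,|\{x\in B:|\nabla u(x)|>t\}|>0\quad\text{for every ball }B\subset\Om .
\]
\item[ii)] Let $\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$ and let $u$ solve \eqref{pde}. If $\nabla u\in L^q_\weak(\Om)$ and $\liminf_{t\to\infty}t^q|\{|\nabla u|>t\}|=0$, then $u\in W^{1,2}_\loc(\Om)$.
\end{itemize}
\end{theorem}

In particular, a solution with gradient in a Lorentz space $L^{q,r}$, $r<\infty$, is in $W^{1,2}_\loc$, and this fails for $r=\infty$.

One can ask for more than the critical decay, namely for the set of all distribution functions that solutions can have. To state the answer, we call a coefficient \emph{$K$-elliptic} if
\[
|\xi-\sigma(x)\xi|\le\frac{K-1}{K+1}\,|\xi+\sigma(x)\xi|\quad\text{for all }\xi\in\R^n\text{ and a.e. }x .
\]
Symmetric matrices with eigenvalues in $[1/K,K]$ have this property. We measure the gradient by
\[
N_u:=\tfrac12|\nabla u+\sigma\nabla u|+\tfrac12|\nabla u-\sigma\nabla u|,
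\]
so that $|\nabla u|\le N_u\le K|\nabla u|$. In the plane, $N_u$ is the operator norm of the differential of the map formed by $u$ and its stream function.

A solution has \emph{zero Cauchy data} if $u\in W^{1,1}_0(\Om)$ and $\sigma\nabla u$, extended by zero, is divergence free in $\R^n$. A nonnegative $F\in L^1(\Om)$ is \emph{attainable} if there are $\sigma\in L^\infty(\Om;\{\sigma_1,\sigma_2\})$ and a solution $u$ with zero Cauchy data such that
\[
|\{N_u>t\}|=|\{F>t\}|\quad\text{for every }t>0 .
\]
Finally, set
\[
D_F(t):=(K-1)\,t\int_\Om(F-t)_+\,dx-\int_\Om\min\{F,t\}^2\,dx .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{normal}, and let $F\in L^1(\Om)$ be nonnegative and not zero a.e.
\begin{itemize}
\item[i)] If $F$ is attainable, then $D_F(t)\ge0$ for all $t>0$. This remains true if all $K$-elliptic coefficients are allowed.
\item[ii)] If
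\begin{equation}\label{strict}
\inf_{t>0}\frac{D_F(t)}{\min\{t,1\}}>0,
\end{equation}
then $F$ is attainable. The solution can be chosen in $C^\alpha(\overline\Om)$ for all $\alpha<1$, and outside $W^{1,2}(B)$ for every ball $B\subset\Om$.
\item[iii)] Suppose that some nonzero vector is orthogonal to all eigenvectors of $S_1$ and $S_2$ with eigenvalue $K$ or $1/K$. (For $n=2$ this means $1/K<S_1,S_2<K$.) Then $F$ is attainable if and only if \eqref{strict} holds.
\item[iv)] For arbitrary $S_1,S_2$, we have $D_F\ge0$ if and only if $(F-\eps)_+$ is attainable for every $\eps>0$.
\end{itemize}
\end{theorem}

For example, there is a two-phase solution with $|\{N_u>t\}|=|\Om|\,t^{-q}$ for all $t\ge1$. By i) and iv), two phases already produce, up to a small uniform error, every distribution that a $K$-elliptic equation with zero Cauchy data can produce. One borderline case is not decided here: when the hypothesis of iii) fails, as it does for isotropic phases, we do not determine which $F$ with $D_F\ge0$ that violate \eqref{strict} are exactly attainable.

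The inequality $D_F\ge0$ is a monotonicity formula, see \eqref{mono}. Its local version gives the next theorem, which does not require two phases.

\begin{theorem}\label{thm:loc}
Let $\sigma$ be $K$-elliptic and let $u$ solve \eqref{pde}. Assume that $\nabla u\in L^s_\loc$ for some $s\ge1$ with $\frac1s<\frac1q+\frac1n$, which is no restriction if $n=2$.
\begin{itemize}
\item[i)] Either $u\in W^{1,2}_\loc(\Om)$, or $\liminf_{t\to\infty}t^{q-1}\int_\Om(N_u-t)_+\,dx>0$.
\item[ii)] If $\nabla u\in L^q_\weak(\Om)$, then the measures $\fm_t:=t^q\chi_{\{N_u>t\}}\,dx$ converge weakly$^*$ in $\Om$ to a measure $\fm$ as $t\to\infty$. Moreover, $\Om\setminus\spt\fm$ is the largest open set on which $u\in W^{1,2}_\loc$.
\end{itemize}
\end{theorem}

The lower bounds rest on the quasiconvexity of an integrand of Burkholder \cite{bu} and \v Sver\'ak \cite{sv}. This was proved on symmetric $2\times2$ matrices by Guerra \cite{g}, and on all $2\times2$ matrices by Agazzi et al.\ \cite{aab} in their solution of Iwaniec's conjecture. The authors of \cite{aab} also announce an extension to higher dimensions, with consequences for elliptic equations. Lemma \ref{lem:qc} below is their argument written for div-curl pairs, and we claim no novelty for it.

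The construction uses staircase laminates, which were introduced by Faraco \cite{f}; see \cite{afs,kmsx,bkmsv} for their general theory and \cite{cfm,bsv} for the staircase along the antidiagonal. It also uses Pedregal's duality for laminates \cite{pe} and the Baire category method in the form given by Kirchheim \cite{k}. In \cite{fp} the exponent is lost because the steps of the staircase rotate. Here the steps stay diagonal. The errors are sent to the phases separately, and are paid for by the slack in \eqref{strict}. The main new point is Lemma \ref{lem:stair}, which shows that one family of inequalities is the only obstruction to prescribing the distribution.

\section{Reduction to diagonal phases and the formula for the exponent}\label{sec:red}

Suppose first that $\sigma_1,\sigma_2$ are symmetric, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\sigma_1^{-1}\sigma_2$. By simultaneous diagonalisation there is an invertible $B$ with
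\[
B^{-1}\sigma_1B^{-T}=\diag(\lambda_i^{-1/2}),\qquad B^{-1}\sigma_2B^{-T}=\diag(\lambda_i^{1/2}).
\]
We replace $u$ by $u(B\,\cdot)$, permute the coordinates, and exchange the phases if necessary. This gives \eqref{normal} with $S_1=S_2$ and
\[
K=\max_i\max\{\lambda_i,\lambda_i^{-1}\}^{1/2}.
\]

For a general planar pair we follow \cite{npp}. Locally $u$ has a stream function $v$, defined by $(\partial_2v,-\partial_1v)=\sigma\nabla u$. In phase $j$, the differential of $f=(u,v)$ lies in a plane $P_j\,\mathcal C\,B_j^{-1}$, where $\mathcal C$ is the space of conformal matrices and $P_j,B_j\in SL(2)/SO(2)$. This quotient is the hyperbolic plane. Hence, replacing $f$ by $P^{-1}f(B\,\cdot)$ with suitable $P,B\in SL(2)$, we can arrange that
\[
P_1=P_2^{-1}=\diag(e^\alpha,e^{-\alpha}),\qquad B_2=B_1^{-1}=\diag(e^\beta,e^{-\beta}),\qquad\alpha,\beta\ge0 .
\]
This is \eqref{normal} with $K=e^{2(\alpha+\beta)}$ and $S_1=S_2=e^{2(\alpha-\beta)}$. A formula for $K$ in terms of the entries of $\sigma_1,\sigma_2$ is given in \cite[Section 2]{fp}.

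In both cases the old and the new gradient have pointwise comparable length. From now on we assume \eqref{normal}.

\section{Preliminaries}

\subsection{Div-curl pairs}

For $A=(E,J)\in\R^n\times\R^n$ put
\[
A_\pm:=\tfrac12|E\pm J|,\qquad\|A\|:=A_++A_-,\qquad Q(A):=E\cdot J=A_+^2-A_-^2 .
\]
Note that $|A_+-A_-|\le|E|\le\|A\|$. For $t>0$ and $s\ge0$ define
\[
\Phi_t(A):=\begin{cases}-Q(A)&\|A\|\le t,\\ 2tA_--t^2&\|A\|\ge t,\end{cases}
\qquad
\Psi_t(s):=\begin{cases}-s^2/K&s\le t,\\ (1-\frac1K)ts-t^2&s\ge t.\end{cases}
\]
The first function is the Burkholder--\v Sver\'ak integrand. It satisfies
\begin{equation}\label{lip}
|\Phi_t(A+G)-\Phi_t(A)|\le C\|G\|\min\{\|A\|+\|G\|,t\}.
\end{equation}
A direct computation gives
\begin{equation}\label{excess}
\Phi_t(A)=\Psi_t(\|A\|)-\min\{\|A\|,t\}\,e(A),\qquad e(A):=A_+-A_--\frac{\|A\|}K .
\end{equation}
A matrix $\sigma$ is $K$-elliptic exactly when $e(E,\sigma E)\ge0$ for all $E$.

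\begin{lemma}[cf.\ \cite{aab}]\label{lem:qc}
Let $\T$ be a flat cubic torus, $v\in W^{1,1}(\T)$ and $J\in L^1(\T;\R^n)$ with $\Div J=0$. Then $\int_\T\Phi_t(\nabla v,J)\,dx\ge0$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{lip} and mollification we may assume that $v$ and $J$ are smooth. The difference $-Q(A)-(2tA_--t^2)=(t-A_-)^2-A_+^2$ is nonnegative if $\|A\|\le t$, and nonpositive if $|E|\le t\le\|A\|$. Therefore
\begin{equation}\label{support}
\Phi_t(E,J)\ge-p\cdot J+p\cdot(E-p)\quad\text{if }|p|=t,\text{ or if }p=E\text{ and }|E|\le t .
\end{equation}
Let $w$ be the $L^2$ projection of $v$ onto the convex set of $t$-Lipschitz functions. Then $\int(v-w)(\zeta-w)\le0$ for every $t$-Lipschitz $\zeta$.

Suppose that $v(x_0)>w(x_0)$ and that $w$ is differentiable at $x_0$ with $|\nabla w(x_0)|<t$. For small $\eps>0$, the function $\zeta=\max\{w,w(x_0)+\eps-t\dist(\cdot,x_0)\}$ differs from $w$ only in a small ball where $v>w$. This contradicts the variational inequality. The case $v(x_0)<w(x_0)$ is symmetric. So at almost every point either $\nabla w=\nabla v$ or $|\nabla w|=t$.

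Next, add the inequalities for $\zeta=w(\cdot\pm he_i)$, sum by parts, divide by $h^2$ and let $h\to0$. We obtain $\int\nabla w\cdot(\nabla v-\nabla w)\ge0$. Since $\int\nabla w\cdot J=0$, the claim follows from \eqref{support} with $p=\nabla w$.
\end{proof}

\subsection{Convex integration tools}

Write $S=S_2$ and $x=(x_1,x')$. Let $V$ be the space of pairs
\[
E=(a,z),\quad J=(b,Sz),\qquad a,b\in\R,\ z\in\R^{n-1},
\]
which we denote by $A=(a,b,z)$. It contains every pair $(E,\sigma_2E)$. On $V$ we have $Q(A)=ab+Sz\cdot z$ and $\|(a,b,0)\|=\max\{|a|,|b|\}$. For a scalar function $w$, define the $V$-valued field
\[
\cA w:=\big(\partial_1^2w,\ -\Div'(S\nabla'w),\ \nabla'\partial_1w\big).
\]
It satisfies $E=\nabla\partial_1w$ and $\Div J=0$. The cone $\Lambda:=\{A\in V:Q(A)=0\}$ consists of the vectors $\pm(\xi_1^2,-S\xi'\cdot\xi',\xi_1\xi')$, $\xi\in\R^n$, and it spans $V$. For $n=2$ it is the cone of matrices of rank at most one in $V$.

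A function is \emph{$\Lambda$-convex} if it is convex on all segments with direction in $\Lambda$. Such a function is separately convex in a suitable basis, hence continuous. A \emph{splitting} replaces a part $\lambda\delta_A$ of a measure by $\lambda(\theta\delta_{A'}+(1-\theta)\delta_{A''})$, where $A=\theta A'+(1-\theta)A''$, $\theta\in[0,1]$ and $A'-A''\in\Lambda$. A \emph{laminate} is obtained from a Dirac mass by finitely many splittings. Laminates with a given barycentre form a convex set.

Let $\Gamma$ be the group generated by $A\mapsto-A$ and $(a,b,z)\mapsto(b,a,z)$. It preserves $Q$, $\|\cdot\|$ and $\Phi_t$. For compactly supported finite positive measures on $V$ we write
\[
\nu\preceq\nu'\quad\text{if}\quad\int h\,d\nu\le\int h\,d\nu'\ \text{ for all $\Gamma$-invariant $\Lambda$-convex }h\colon V\to\R .
\]
This relation is transitive and additive, it preserves the total mass $|\nu|$, and $\delta_A\preceq\kappa$ for every laminate $\kappa$ with barycentre $A$. We say that $\nu_j\to\nu$ \emph{modulo $\Gamma$} if the $\Gamma$-averages of these measures converge weakly.

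Fix $A_0\in V$. For $w\in C^\infty_c(\Om)$, let $\nu_w$ be the image of Lebesgue measure on $\Om$ under $A_0+\cA w$. The next statement is a variant of results in \cite{pe,ms}.

\begin{proposition}\label{prop:real}
If $w\in C_c^\infty(\Om)$ and $\nu_w\preceq\nu$, there are $w_j\in C_c^\infty(\Om)$ such that $w_j\to w$ in $C^1$, $\cA w_j$ is bounded in $L^\infty$, and $\nu_{w_j}\to\nu$ modulo $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\kappa$ be a laminate with barycentre $0$, and let $U$ be a cube. There are $\varphi_j\in C_c^\infty(U)$, tending to $0$ in $C^1$, such that $\cA\varphi_j$ generates the homogeneous Young measure $\kappa$, and its distance from the convex hull of $\spt\kappa$ tends to $0$ uniformly.

This is the usual plane wave construction. For one splitting, take $\varphi_j=j^{-2}\chi(x)g(j\xi\cdot x)$, so that
\[
\cA\varphi_j=\chi(x)\,g''(j\xi\cdot x)\,(\xi_1^2,-S\xi'\cdot\xi',\xi_1\xi')+O(1/j).
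\]
Here $\chi$ is a cut-off equal to $1$ on most of $U$, and $g$ is smooth and periodic. The function $g''$ takes the two required values on intervals of almost the right proportions, and lies between them elsewhere. The error term vanishes in the interior of $\{\chi=1\}$, so the next splitting can be made in cubes where the field is constant. One concludes by induction and by filling $U$ with small rescaled copies.

\emph{Step 2.} Let $A(x)=A_0+\cA w(x)$. Choose $R$ such that $\nu_w$ and $\nu$ are supported in $\{\|A\|\le R\}$, and let $W=\{A\in V:\|A\|<R+1\}$. Let $\mathcal M$ be the set of measures $\int_\Om\kappa_x\,dx$ of the following kind. Each $\kappa_x$ is supported in $W$. On each of finitely many disjoint dyadic cubes in $\Om$, $\kappa_x$ is the translate by $A(x)$ of a fixed laminate with barycentre $0$. Elsewhere $\kappa_x=\delta_{A(x)}$.

The set $\mathcal M$ is convex. By Step 1 and a diagonal argument, it suffices to show that $\nu$ is in its closure modulo $\Gamma$. By the Hahn--Banach theorem, this follows if
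\[
\inf_{\nu'\in\mathcal M}\int\phi\,d\nu'\le\int\phi\,d\nu\quad\text{for every invariant }\phi\in C(\overline W).
\]
For $A\in W$, let $h(A)$ be the infimum of $\int\phi\,d\kappa$ over laminates in $W$ with barycentre $A$. Then $h\le\phi$, and $h$ is bounded, invariant and $\Lambda$-convex in $W$. By continuity, small translates of an almost optimal laminate are almost optimal. Using small cubes we get $\inf_{\mathcal M}\int\phi\le\int h\,d\nu_w$.

For large $C$, the function $\max\{h,\inf h+C(\|A\|-R)\}$ equals its second entry near $\partial W$. It therefore extends to an invariant $\Lambda$-convex function on $V$, which equals $h$ on $\{\|A\|\le R\}$. Hence $\int h\,d\nu_w\le\int h\,d\nu\le\int\phi\,d\nu$.
\end{proof}

\subsection{Distribution functions}

As usual, $F\in L^q_\weak$ means that $\sup_{t>0}t^q|\{|F|>t\}|<\infty$. For a nonnegative $F\in L^1(\Om)$ set
\[
I_F(t):=\int_0^t\int_\Om(F-s)_+\,dx\,ds,\qquad M_F(t):=t^{q-2}I_F(t).
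\]
Then
\[
I_F'(t)=\int_t^\infty|\{F>s\}|\,ds,\qquad\int_\Om\min\{F,t\}^2\,dx=2\big(I_F(t)-tI_F'(t)\big).
\]
Since $2-q=2/(K+1)$, it follows that
\begin{equation}\label{mono}
D_F(t)=K\int_\Om\Psi_t(F)\,dx=(K+1)\,t^{3-q}M_F'(t).
\end{equation}
Thus $D_F\ge0$ if and only if $M_F$ is nondecreasing.

\section{The monotonicity formula}

\begin{proof}[Proof of Theorem \ref{thm:main} i), and of the necessity in iii)]
Let $\sigma$ be $K$-elliptic and let $u$ have zero Cauchy data. Extend $A=(\nabla u,\sigma\nabla u)$ by zero to a large torus. By Lemma \ref{lem:qc}, \eqref{excess} and \eqref{mono},
\[
\frac{D_{N_u}(t)}K\ge\int_\Om\min\{N_u,t\}\,e(A)\,dx\ge\min\{t,1\}\int_\Om\min\{N_u,1\}\,e(A)\,dx\ge0 .
\]
This proves i). In the two-phase case, suppose that \eqref{strict} fails for $N_u$. Then $e(A)=0$ a.e. This means that $\nabla u(x)$ lies in the span of the eigenvectors of $\sigma(x)$ with eigenvalue $K$ or $1/K$. Under the hypothesis of iii), the derivative of $u$ in a fixed direction vanishes. Hence $u=0$, contrary to the assumption on $F$.
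\end{proof}

We now localise the formula.

\begin{proposition}\label{prop:mono}
Let $\sigma,u,s$ be as in Theorem \ref{thm:loc}, and take $r\in(q,2]$ with $\frac1r>\frac1s-\frac1n$. Let $0\le\eta\in C_c^\infty(\Om)$, $M=M_{\eta N_u}$ and $\vartheta(t)=t^{q/r-1}$. Then, with $C$ independent of $t$,
\begin{equation}\label{ode}
tM'(t)\ge-C\big(\vartheta M^{1-1/r}+\vartheta^r\big).
\end{equation}
The limit $M(\infty)\in[0,\infty]$ exists. If $M(\infty)=0$, then $u\in W^{1,2}_\loc(\{\eta>0\})$.
\end{proposition}

\begin{proof}
Put $J=\sigma\nabla u$ and $F=\eta N_u$. The function $\nabla\eta\cdot J=\Div(\eta J)$ is in $L^s$ and has mean zero, so we can solve $\Delta\phi=\nabla\eta\cdot J$ on a large torus. The pair
\[
(\nabla(\eta u),\eta J-\nabla\phi)=\eta\,(\nabla u,J)+G,\qquad G:=(u\nabla\eta,-\nabla\phi),
\]
satisfies the hypotheses of Lemma \ref{lem:qc}. The Sobolev and Young inequalities give $G\in L^r$. Let $r'\ge2$ be the conjugate exponent. By \eqref{lip}, \eqref{excess} and H\"older's inequality,
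\begin{align*}
D_F(t)&\ge-C\int\|G\|\min\{F,t\}-C\int\|G\|\min\{\|G\|,t\}\\
&\ge-C\big(t^{r'-2}I_F(t)\big)^{1/r'}-Ct^{2-r}.
\end{align*}
In view of \eqref{mono}, this is \eqref{ode}.

Let $Y=(M+\vartheta^r)^{1/r}$. Since $t\vartheta'=-(1-q/r)\vartheta$, inequality \eqref{ode} gives $tY'\ge-C\vartheta$. Hence $Y-C_1\vartheta$ is nondecreasing for some constant $C_1$. As $\vartheta\to0$, the limit $M(\infty)$ exists.

If $M(\infty)=0$, then $Y\le C_1\vartheta$, and so
\[
\int\min\{F,t\}^2\le2I_F(t)\le Ct^{2-r}\quad\text{for all }t>0 .
\]
For $r=2$ this gives $F\in L^2$. For $r<2$ it gives $F\in L^r_\weak$. In that case we repeat the argument on $\{\eta>0\}$, where every cut-off is bounded by a multiple of $\eta$ and so again has $M(\infty)=0$. Now any $s<r$ is allowed, so $1/r$ can be replaced by $\max\{\frac12,\frac1r-\frac1{2n}\}$. After finitely many steps we reach $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
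i) If $u\notin W^{1,2}_\loc$, then $M(\infty)>0$ for some $\eta$ with $0\le\eta\le1$. We have
\[
t^{q-1}\int_\Om(N_u-t)_+\,dx\ge t^{q-1}I'_{\eta N_u}(t)=(2-q)M(t)+tM'(t),
\]
and the right-hand side has positive lower limit by \eqref{ode}.

ii) Now $M$ is bounded for every $\eta$. We apply the monotone density theorem \cite[Section 1.7]{bgt} first to $I_{\eta N_u}$ and then to $I'_{\eta N_u}$, and obtain
\[
L(\eta):=\lim_{t\to\infty}t^q|\{\eta N_u>t\}|=(2-q)(q-1)M(\infty).
\]
The measures $\fm_t$ are bounded. Let $\fm,\fm'$ be two limit points as $t\to\infty$. Given open sets $U'\Subset U\Subset\Om$, choose $\eta$ with $\chi_{U'}\le\eta\le\chi_U$. Then
\[
\fm(U')\le L(\eta)\le\fm'(\overline U).
\]
Hence $\fm\le\fm'$ on compact sets, and $\fm=\fm'$ by symmetry. If $\fm(\overline U)=0$, then $L(\eta)=0$, and $u\in W^{1,2}_\loc(U')$ by Proposition \ref{prop:mono}. Conversely, by Chebyshev's inequality, $\fm$ vanishes on every open set where $u\in W^{1,2}_\loc$.
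\end{proof}

\section{Solutions with prescribed distribution}

In this section $F$ satisfies \eqref{strict}, and $\mu$ is the image of Lebesgue measure on $\Om$ under $F$. Since $D_F>0$ everywhere, $\mu$ has unbounded support. We use the $\Gamma$-invariant subsets of $V$
\begin{gather*}
Z:=\{(a,a/K,0):a\in\R\}\cup\{(a,Ka,0):a\in\R\}\cup\{(0,0,z):z\in\R^{n-1}\},\\
P:=\{(a,b,0):ab\le0\}.
\end{gather*}
On the first component of $Z$ we have $J=\sigma_1E$, and on the other two $J=\sigma_2E$. Our aim is a field with values in $Z$ whose norm has distribution $\mu$. The set $P$ carries the mass that has not yet been placed on $Z$. For a measure $\tau$ on $Z$, let $\mu_\tau$ be its image under $A\mapsto\|A\|$.

\begin{definition}
Let $\pi$ and $\tau$ be compactly supported positive measures on $P$ and $Z$ respectively, with $|\pi|+|\tau|=|\Om|$. The pair $(\pi,\tau)$ is \emph{admissible} if, for some $c\ge0$,
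\begin{equation}\label{adm}
\mu_\tau\le(1-c)\mu,\qquad\int\Phi_t\,d\pi+c\min\{t,1\}\le\int\Psi_t\,d(\mu-\mu_\tau)\quad\text{for all }t>0 .
\end{equation}
It is \emph{strict} if one can take $c>0$. A measure $\nu$ is a \emph{subsolution} if $\nu\preceq\pi+\tau$ for some strict pair.
\end{definition}

By \eqref{strict} and \eqref{mono}, the pair $(|\Om|\delta_0,0)$ is strict. We have $t(\|A\|-t)_+\le\Phi_t(A)$ on $P$, and $\Psi_t(s)\le t(s-t)_+$. Since $(\|A\|-t)_+$ is convex and invariant, every subsolution satisfies
\begin{equation}\label{equi}
\int(\|A\|-t)_+\,d\nu\le\int(s-t)_+\,d\mu(s)\quad\text{for all }t>0 .
\end{equation}

In Section \ref{sec:lines} we show that measures close to a strict pair are subsolutions. In Section \ref{sec:stair} we move almost all the mass of a strict pair to $Z$. Exact solutions are obtained in Section \ref{sec:exact}.

\subsection{Properties of $\Lambda$-lines}\label{sec:lines}

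\begin{lemma}\label{lem:conv}
For every $R$ there is $C_R$ with the following property. If $\omega$ is supported in $\{A\in V:\|A\|\le R\}$, then $\omega\preceq\pi_\omega+\tau_\omega$, where $\pi_\omega$ and $\tau_\omega$ are measures on $P$ and $Z$, supported in $\{\|A\|\le C_R\}$, and $\mu_{\tau_\omega}\le C_R|\omega|\,\mu$.
\end{lemma}

\begin{proof}
We first find $\theta>0$ such that, whenever $\|A\|\le\theta r$ and $0<r\le\theta r'$, the point $A$ is the barycentre of a laminate supported on
\begin{equation}\label{levels}
\{Y\in Z:\|Y\|\in\{r,r'\}\}\cup\{\pm(r',-r',0)\}.
\end{equation}
Write $A=(a,b,\zeta z_0)$ with $Sz_0\cdot z_0=1$. We work in the coordinates $(a,b,\zeta)$, in which $Q=ab+\zeta^2$. By scaling we may assume that $Y_\pm:=(0,0,\pm1)$ have norm $r$. Then $r$ is comparable to $1$, and $a,b,\zeta=O(\theta)$. The direction $(1,-1,1)$ is in $\Lambda$, and
\[
Q\big(A+s(1,-1,1)-Y_\pm\big)=ab+(\zeta\mp1)^2+s(b-a+2\zeta\mp2)
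\]
vanishes at some $s_\pm=\pm\frac12+O(\theta)$. Split $A$ into the two points $X_\pm=A+s_\pm(1,-1,1)$. The line through $Y_\pm$ and $X_\pm$ has direction in $\Lambda$, and it meets $\{\zeta=0\}$ at a point $B_\pm=\pm(1,-1,0)+O(\theta)$. Split $X_\pm$ into $Y_\pm$ and $B_\pm$.

For small $\theta$ we have $\|B_\pm\|\le r'/K$. Any point $(a',b',0)$ with norm at most $r'/K$ splits into $(\pm r',b',0)$. These split in turn into $\pm(r',r'/K,0)$ and $\pm(r',-r',0)$. This gives a laminate supported on \eqref{levels}, and it is a Borel function of $(A,r,r')$.

Since $\mu$ has unbounded support, there are compact intervals $I,I'\subset(0,\infty)$ of positive $\mu$-measure with $R\le\theta\min I$ and $\max I\le\theta\min I'$. Integrate the laminate in $A$ with respect to $\omega$, and in $r$ and $r'$ with respect to the normalised restrictions of $\mu$ to $I$ and $I'$.
\end{proof}

\begin{lemma}\label{lem:open}
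Let $(\pi,\tau)$ be strict. Let $\nu_j$ have mass $|\Om|$ and uniformly bounded supports, and suppose that $\nu_j\to\pi+\tau$ modulo $\Gamma$. Then $\nu_j$ is a subsolution for all large $j$.
\end{lemma}

\begin{proof}
Averaging over $\Gamma$, we may assume that $\nu_j\to\pi+\tau$ weakly. Let all supports lie in $\{\|A\|\le R\}$, and let $0<\eps<1$. The constants below do not depend on $\eps$ or $j$.

Fix a basis of $V$ contained in $\Lambda$. If $\|A-B\|\le\eps$, we can pass from $A$ to $B$ in $n+1$ steps $X\to X+G$, with $G\in\Lambda$ and $\|G\|\le C\eps$. To each step corresponds the splitting
\[
X=(1-\eps)(X+G)+\eps\big(X-\tfrac{1-\eps}\eps\,G\big).
\]
Hence $\delta_A\preceq(1-\eps)^{n+1}\delta_B+\omega_{A,B}$, where $\omega_{A,B}$ is supported within distance $C$ of $A$.

For large $j$ there is a coupling of $\nu_j$ and $\pi+\tau$ that gives mass at most $\eps$ to $\{\|A-B\|>\eps\}$. Integrating with respect to it, we obtain
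\[
\nu_j\preceq\varphi\,(\pi+\tau)+\omega,\qquad0\le\varphi\le1,\qquad|\omega|=\int(1-\varphi)\,d(\pi+\tau)\le C\eps,
\]
with $\omega$ supported in $\{\|A\|\le R+C\}$. By Lemma \ref{lem:conv},
\[
\nu_j\preceq(\varphi\pi+\pi_\omega)+(\varphi\tau+\tau_\omega),\qquad\mu_{\tau_\omega}\le C\eps\mu .
\]
This pair differs from $(\pi,\tau)$ by at most $C\eps$ in total variation, and its support is bounded independently of $\eps$. On bounded sets we have $|\Phi_t(A)|+|\Psi_t(\|A\|)|\le C\min\{t,1\}$ for all $t>0$. So the new pair satisfies \eqref{adm} with $c-C\eps$ in place of $c$, and it is strict for small $\eps$.
\end{proof}

\subsection{The staircase}\label{sec:stair}

Here we work in the plane $\{z=0\}$ and drop the third coordinate. Horizontal and vertical directions belong to $\Lambda$. For $t>0$ put $\phi_t=\Phi_t/t$, so that
\[
\phi_t(a,b)=\begin{cases}-ab/t&\max\{|a|,|b|\}\le t,\\|a-b|-t&\max\{|a|,|b|\}\ge t.\end{cases}
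\]
Put also $\phi_0(a,b)=\lim_{t\to0}\phi_t(a,b)=|a-b|$. The next lemma compares an arbitrary test function with a superposition of the $\phi_t$.

\begin{lemma}\label{lem:comp}
Let $h$ be $\Gamma$-invariant and $\Lambda$-convex, and let $\rho>0$. There are $\lambda\in\R$ and a finite positive measure $\gamma$ on $[0,\rho)$ such that
\[
H(a,b):=h(0)+\lambda ab+\int\phi_t(a,b)\,d\gamma(t)
\]
satisfies:
\begin{itemize}
\item[(a)] $h\le H$ on $P\cap\{\|A\|\le\rho\}$;
\item[(b)] $h=H$ at $(\rho,0)$ and at $(\rho,-\rho)$;
\item[(c)] $h\ge H$ at $(s,s/K)$ for $0\le s\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $s\mapsto h(s,0)$ is even and convex. So there is $\gamma$ such that $h(s,0)=h(0)+\int(s-t)_+\,d\gamma(t)$ for $0\le s\le\rho$. Choose $\lambda$ so that $H=h$ at $(\rho,-\rho)$. Then $g:=h-H$ is invariant, and it vanishes at $(\rho,-\rho)$ and at all points of the two axes with norm at most $\rho$. This gives (b). Each $\phi_t$ is affine on every vertical segment $\{s\}\times[-s,s]$, so $g$ is convex on these segments.

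We claim that $g(s,-s)\le0$ for $0<s\le\rho$. Let $s<s'\le\rho$. One step of the staircase splits $(s,-s)$ into $(0,-s)$ and $(s',-s)$, and then splits $(s',-s)$ into $(s',0)$ and $(s',-s')$. On the horizontal segment $[0,s']\times\{-s\}$, the function $\phi_t$ is affine unless $s<t<s'$. In that case
\[
\Big(1-\frac s{s'}\Big)\phi_t(0,-s)+\frac s{s'}\phi_t(s',-s)-\phi_t(s,-s)=\frac{s(s'-t)(t-s)}{s't}\le\frac{(s'-s)^2}{s'} .
\]
Using the convexity of $h$ in the first splitting and that of $g$ in the second, we get
\[
g(s,-s)\le\Big(\frac s{s'}\Big)^2g(s',-s')+\frac{(s'-s)^2}{s'}\,\gamma\big((s,s')\big).
\]
Iterating along a partition of $[s,\rho]$ with mesh $\delta$ yields $g(s,-s)\le\delta^2|\gamma|/s$. Letting $\delta\to0$ proves the claim.

Now $g(s,\cdot)$ is convex on $[-s,s]$, nonpositive at $-s$ and zero at $0$. It is therefore nonpositive on $[-s,0]$ and nonnegative on $[0,s]$. The second fact gives (c). The first gives (a), because every point of $P$ is $\Gamma$-equivalent to some $(s,b)$ with $-s\le b\le0$.
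\end{proof}

\begin{lemma}\label{lem:stair}
Let $(\pi,\tau)$ be strict and let $\eps>0$. There is a strict pair $(\tilde\pi,\tilde\tau)$ with $\pi+\tau\preceq\tilde\pi+\tilde\tau$ and $|\tilde\pi|<\eps$.
\end{lemma}

\begin{proof}
Let $\mu'=\mu-\mu_\tau$, so that $|\mu'|=|\pi|$. Take $R>0$ so large that $\pi$ is supported in $\{\|A\|\le R\}$ and $\mu((R,\infty))<\eps/2$. Set
\begin{gather*}
m_0=\mu'((R,\infty))>0,\qquad m_1=\Big(1-\frac1K\Big)\int_{(R,\infty)}s\,d\mu',\\
m_2=\int|ab|\,d\pi+\frac1K\int_{[0,R]}s^2\,d\mu' .
\end{gather*}
At $t=R$, condition \eqref{adm} gives $m_0R^2-m_1R+m_2\le0$. Hence
\begin{equation}\label{roots}
m_0t^2-m_1t+m_2=m_0(t-\rho_0)(t-\rho)\quad\text{with}\quad0\le\rho_0\le R\le\rho .
\end{equation}
Let $\tau'$ be the image of $\mu'|_{[0,R]}$ under $s\mapsto(s,s/K)$, and let
\[
\pi':=m_0\Big(1-\frac{\rho_0}\rho\Big)\delta_{(\rho,0)}+m_0\frac{\rho_0}\rho\,\delta_{(\rho,-\rho)} .
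\]
Then $|\pi'|+|\tau'|=|\pi|$, and by \eqref{roots}
\begin{equation}\label{pot}
\int\Phi_t\,d\pi'=\begin{cases}m_1t-m_0t^2&t\le\rho,\\ m_2&t\ge\rho.\end{cases}
\end{equation}

\emph{Step 1: the pair $(\pi',\tau+\tau')$ is admissible.} Clearly $\mu_{\tau+\tau'}\le\mu$. We must show that $\int\Phi_t\,d\pi'\le\int_{(R,\infty)}\Psi_t\,d\mu'$. For all $s\ge0$ we have
\[
\Psi_t(s)-\Big(1-\frac1K\Big)ts+t^2=(t-s)_+\Big(t+\frac sK\Big)\ge0 .
\]
By \eqref{pot}, this settles the case $t\le\rho$, and it gives equality for $t\le R$. For $t\ge\rho$, condition \eqref{adm} yields
\[
\int_{(R,\infty)}\Psi_t\,d\mu'=\int\Psi_t\,d\mu'+\frac1K\int_{[0,R]}s^2\,d\mu'\ge m_2 .
\]

\emph{Step 2: $\pi\preceq\pi'+\tau'$.} Let $\beta=\pi'+\tau'-\pi$. This signed measure has total mass zero, and $\int ab\,d\beta=0$ by the definition of $m_2$. Note that $\Phi_t(s,s/K)=\Psi_t(s)$. For $t\le R$, the equality in Step 1 and \eqref{adm} give
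\[
\int\Phi_t\,d\beta=\int\Psi_t\,d\mu'-\int\Phi_t\,d\pi\ge0 .
\]
For $R\le t\le\rho$, \eqref{pot} and \eqref{roots} give
\[
\int\Phi_t\,d\beta=m_1t-m_0t^2-m_2\ge0 .
\]
Thus $\int\phi_t\,d\beta\ge0$ for all $t\in[0,\rho]$. Given $h$, let $H$ be as in Lemma \ref{lem:comp}. Then $\int H\,d\beta\ge0$, and by (a), (b) and (c)
\[
\int h\,d\pi\le\int H\,d\pi\le\int H\,d(\pi'+\tau')\le\int h\,d(\pi'+\tau').
\]

To conclude, take $(\tilde\pi,\tilde\tau)=(1-\theta)(\pi',\tau+\tau')+\theta(\pi,\tau)$ with $\theta>0$ small. This pair is strict, and $|\tilde\pi|\le m_0+\theta|\Om|<\eps$.
\end{proof}

\subsection{Exact solutions}\label{sec:exact}

\begin{proposition}\label{prop:exact}
Let $A_0\in V$ be sufficiently small. There exists $w\in\bigcap_{\alpha<1}C^{1,\alpha}(\R^n)$ such that the field $A=A_0+\cA w$ has the following properties:
\begin{itemize}
\item[i)] $w_j\to w$ in $C^1$ and $\cA w_j\to\cA w$ in $L^1(\R^n)$ for some $w_j\in C_c^\infty(\Om)$;
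\item[ii)] $A\in Z$ a.e.\ in $\Om$, and $\|A\|$ has distribution $\mu$ in $\Om$;
\item[iii)] $A\notin L^2(B)$ for every ball $B\subset\Om$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_0$ be the set of $w\in C_c^\infty(\Om)$ such that $\nu_w$ is a subsolution. By Lemma \ref{lem:open}, applied to $(|\Om|\delta_0,0)$, we have $0\in X_0$ when $A_0$ is small. Let $X$ be the closure of $X_0$ in the Fr\'echet space $\bigcap_{\alpha<1}C^{1,\alpha}(\R^n)$.

By \eqref{equi}, the fields $\cA w$ with $w\in X_0$ are equi-integrable, so $\cA w\in L^1$ for all $w\in X$. The map $\cA\colon X\to L^1$ is the pointwise limit of its mollifications, which are continuous on $X$. By Baire's theorem, its points of continuity form a residual set.

\emph{Step 1: approximation.} Let $w\in X_0$, $\eps>0$, and let $B\subset\Om$ be a ball. We claim that there are a strict pair $(\pi,\tau)$ with $|\pi|<\eps$ and a sequence $w_j\in X_0$ such that
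\[
w_j\to w\ \text{in }X,\qquad\nu_{w_j}\to\pi+\tau\ \text{modulo }\Gamma,\qquad\inf_BQ(A_0+\cA w_j)<0 .
\]
Lemma \ref{lem:stair} provides such a pair with $\nu_w\preceq\pi+\tau$, and Proposition \ref{prop:real} provides $w_j$. Add to $w_j$ the function $j^{-2}\chi(j(x-x_0))$, where $x_0\in B$, $\chi\in C_c^\infty(\R^n)$ and $\cA\chi(0)=(C,-C,0)$. For a large fixed $C$, this makes $Q$ negative at $x_0$, and it does not affect the conclusions of Proposition \ref{prop:real}. By Lemma \ref{lem:open}, $w_j\in X_0$ for large $j$.

Finally, $\partial_1^2w_j+\Div'(S\nabla'w_j)$ is bounded in $L^\infty$. By the Calder\'on--Zygmund estimate, $w_j$ is bounded in $W^{2,p}$ for every $p<\infty$. So the convergence in $C^1$ improves to convergence in $X$.

\emph{Step 2: points of continuity satisfy i) and ii).} Let $w$ be such a point. By the density of $X_0$ and Step 1, there are $w_j\in X_0$ converging to $w$ and admissible pairs $(\pi_j,\tau_j)$ with $|\pi_j|\to0$, such that
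\[
\int\phi\,d\nu_{w_j}-\int\phi\,d\tau_j\to0\quad\text{for every bounded, Lipschitz, invariant }\phi .
\]
By continuity, $\cA w_j\to\cA w$ in $L^1$. Taking $\phi=\min\{1,\dist(\cdot,Z)\}$ shows that $A\in Z$ a.e.\ in $\Om$. Moreover $\mu_{\tau_j}\le\mu$ and $|\tau_j|\to|\mu|$, so $\mu_{\tau_j}\to\mu$ in total variation. Taking for $\phi$ functions of the norm, we find that $\|A\|$ has distribution $\mu$.

\emph{Step 3: generic points satisfy iii).} For a ball $B\subset\Om$ and an integer $m$, let $Y_{B,m}$ be the set of $w\in X$ such that
\[
\int_B\|A_0+\cA w\|^2\,dx\le m,\qquad Q(A_0+\cA w)\ge0\ \text{ a.e.\ in }B .
\]
This set is closed by the div-curl lemma, and it has empty interior by Step 1. Hence some point of continuity lies in no $Y_{B,m}$ with $B$ a rational ball. Since $Q\ge0$ on $Z$, this point satisfies iii).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
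Apply Proposition \ref{prop:exact} with $A_0=0$, write $\cA w=(E,J)$, and put $u=\partial_1w$. Let $\sigma=\sigma_1$ where $\cA w$ lies in the first component of $Z$, and $\sigma=\sigma_2$ elsewhere. Then $E=\nabla u$ and $J=\sigma\nabla u$ in $\Om$. By property i) of the proposition, $u\in W_0^{1,1}(\Om)$, and $J$ vanishes a.e.\ outside $\Om$ and is divergence free in $\R^n$. Since $N_u=\|\cA w\|$, this proves ii) and completes iii).

For iv), assume that $D_F\ge0$. Put $F_\eps=(F-\eps)_+$, $t'=t+\eps$ and $G=\min\{F,t'\}$. Then
\[
(F_\eps-t)_+=(F-t')_+,\qquad\min\{F_\eps,t\}=(G-\eps)_+\le\frac t{t'}\,G .
\]
Using $D_F(t')\ge0$, we get
\[
D_{F_\eps}(t)\ge\frac t{t'}\int_\Om\big(G^2-G(G-\eps)_+\big)\,dx\ge\frac t{t+\eps}\int_\Om\min\{F,\eps\}^2\,dx .
\]
So $F_\eps$ satisfies \eqref{strict} and is attainable. The converse follows from i) by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
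Part ii) follows from Section \ref{sec:red} and Theorem \ref{thm:loc} ii), because $\fm(\Om)\le\liminf_{t\to\infty}\fm_t(\Om)=0$.

For i), choose $F$ with $|\{F>t\}|=|\Om|\min\{1,t^{-q}\}$. A computation gives
\[
D_F(t)=K|\Om|\,t(2-t)\quad\text{for }t\le1,\qquad D_F(t)=K|\Om|\quad\text{for }t\ge1,
\]
so \eqref{strict} holds. Assume first \eqref{normal}. The equation is linear, so we may take $\nabla\ell$ as small as we wish. Apply Proposition \ref{prop:exact} with $A_0=(\nabla\ell,\sigma_2\nabla\ell)$, set $u=\ell+\partial_1w$, and define $\sigma$ from $A_0+\cA w$ as before. Then $u$ solves \eqref{pde}, has the required boundary values and H\"older continuity, and $\nabla u\in L^q_\weak(\Om)$. It belongs to $W^{1,2}_\loc(B)$ for no ball $B\subset\Om$. By Theorem \ref{thm:loc} ii),
\[
\liminf_{t\to\infty}\,t^q|\{x\in B:N_u(x)>t\}|\ge\fm(B)>0,
\]
and the lower bound follows from $N_u\le K|\nabla u|$.

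For a general symmetric pair we undo the change of variables of Section \ref{sec:red}. For a general planar pair, that change also involves the stream function. We then take for $A_0$ the transform of the affine solution $\ell$ of the second phase. In the normal form, the map $f$ differs from the corresponding affine map by $(\partial_1w,-S\partial_2w)$. When $n=2$, the field $\cA w$ contains all second derivatives of $w$, so both components of this difference are in $W^{1,1}_0$ and in every $C^\alpha$. Transforming back gives the required solution.
\end{proof}

\end{document}
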